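\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[]{A short proof of the equidistribution of the zeros of higher order derivatives of iterated polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary 37F10; Secondary 30C15, 31A05}

\keywords{equidistribution, higher order derivatives, iterated polynomial,
Green function, bounded point evaluation, mixing}

\begin{abstract}
Okuyama proved that if a polynomial $f\in\bC[z]$ of degree $>1$ has no finite
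exceptional point, then for each $m\in\bN$ the zeros of $(f^n)^{(m)}$
equidistribute to the harmonic measure of the filled-in Julia set as
$n\to+\infty$. We give a short proof that does not involve Fatou components.
It rests on a rigidity property of the Green function of the filled-in Julia
set: a subharmonic minorant that agrees with it near $\infty$ agrees with it
everywhere. This property follows from one integration by parts and Newton's
identities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a polynomial $f\in\bC[z]$ of degree $d>1$, and write $f^n$ for its $n$-th
iterate, $n\in\bN=\{1,2,\ldots\}$. The points with bounded orbit form a
non-polar compact set $K(f)\subset\bC$, the {\em filled-in Julia set}.
We write $g_f$ for the Green function of $\bP^1\setminus K(f)$ with pole at
$\infty$, extended by $0$ to $K(f)$, where $\bP^1=\bC\cup\{\infty\}$.
It is continuous and subharmonic on $\bC$, and
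\begin{gather*}
 \mu_f:=\Delta g_f
\end{gather*}
is a probability measure on $\partial K(f)$, the {\em harmonic measure} with
pole at $\infty$. The {\em exceptional set} $E(f)$ is the set of points of
$\bP^1$ with finite backward orbit. It equals $\{\infty\}$ unless
$f(z)=A(z-b)^d+b$ for some $A\in\bC\setminus\{0\}$ and $b\in\bC$, in which case
it equals $\{b,\infty\}$.

By a theorem of Brolin \cite{Brolin}, the measures $(f^n)^*\delta_a/d^n$ tend
weakly to $\mu_f$ whenever $a\notin E(f)$. The corresponding statement for the
$m$-th order derivatives $(f^n)^{(m)}$ and a value $a\in\bC\setminus\{0\}$ is
due to Gauthier--Vigny \cite{GV} and Okuyama \cite{Ok17} for $m=1$, and to
Okuyama--Vigny \cite{OV} for all $m$. The value $a=0$ was settled by Okuyama
as follows, and our aim is to give a simpler proof of this result.

\begin{mainth}[{Okuyama \cite[Theorem 1]{Ok23}}]\label{th:zeros}
Suppose that $f\in\bC[z]$ has degree $d>1$ and that $E(f)=\{\infty\}$.
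Then for each $m\in\bN$,
\begin{gather}
 \lim_{n\to+\infty}\frac{\bigl((f^n)^{(m)}\bigr)^*\delta_0}{d^n-m}=\mu_f
 \quad\text{weakly on }\bP^1.\label{eq:zeros}
\end{gather}
\end{mainth}

As in \cite{OV,Ok23}, we pass to a subharmonic limit $\phi$ of the potentials
of these measures. The difficulty is to exclude that $\phi<g_f$ somewhere in
$K(f)$. In \cite{Ok23} this is done by a reduction to $m=1$, which uses results
of \cite{OV}, Sullivan's no wandering domain theorem, the classification of
periodic Fatou components, and an asymptotic formula for
$(f^n)^{(m)}/(f^n)'$ on attracting and parabolic basins
\cite[Theorem 2]{Ok23}. That formula in turn comes from the Schr\"oder and Abel
equations and coefficient bounds for univalent functions.
We need none of these. They are replaced by the next statement, in which no
derivative of $f^n$ appears.

\begin{mainth}\label{th:rigidity}
Suppose that $f\in\bC[z]$ has degree $d>1$ and that $E(f)=\{\infty\}$.
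If a subharmonic function $\phi$ on $\bC$ satisfies $\phi\le g_f$ on $\bC$ and
$\phi=g_f$ outside a compact set, then $\phi=g_f$ on $\bC$.
\end{mainth}

The example $f(z)=z^d$, $\phi(z)=\log|z|$ shows that the assumption on $E(f)$
is needed. The idea of the proof is that if $\phi(z_0)<g_f(z_0)$, then the
evaluation of polynomials at $z_0$ is bounded in the norm of $L^2(\mu_f)$.
The mixing of $\mu_f$ then forces $\mu_f$ to have the holomorphic moments of a
Dirac measure $\delta_b$, and such a point $b$ is exceptional.

The closest earlier statement of this kind that we know is a lemma of
Buff--Gauthier \cite[Lemma 3]{BG}, which in our setting requires
$\mu_f(\partial U)=0$ for every bounded Fatou component $U$.
Henriksen--Petersen--Uhre \cite{HPU1,HPU2} applied that lemma to the zeros of
derivatives of general sequences of polynomials, complementing work of Totik
\cite{Totik}. Using Sullivan's theorem and the ergodicity of $\mu_f$, they
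verified the requirement in \cite{HPU2} when no bounded Fatou component has the
whole Julia set as its boundary. This gives another route to \eqref{eq:zeros}
for those $f$, but it leaves out, for example, $z^2+c$ with $0<|c|<1/4$.
Theorem \ref{th:rigidity} treats all $f$ with $E(f)=\{\infty\}$ at once.

\begin{notation}
For a non-constant polynomial $p$ and $a\in\bC$, we set
$p^*\delta_a=\sum_{p(w)=a}\delta_w$, where $\delta_w$ is the Dirac measure at
$w$. Sums over roots always count multiplicities. The Lebesgue measure on $\bC$
is $m_2$, and the distributional Laplacian is normalized as
$\Delta=(\partial_x^2+\partial_y^2)/(2\pi)$. Thus
$\Delta\log|p|=p^*\delta_0$ and $\Delta|p|^2=(2/\pi)|p'|^2m_2$.
\end{notation}

\subsection*{Organization of the article}
Section \ref{sec:rigidity} lists the standard properties of $g_f$ that we use
and proves Theorem \ref{th:rigidity}. Section \ref{sec:zeros} deduces the
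convergence of the potentials (Theorem \ref{th:potential}), and with it Theorem
\ref{th:zeros}. A closing remark records some extensions given by the same
argument.

\section{Proof of Theorem \ref{th:rigidity}}\label{sec:rigidity}

\subsection{The Green function}
Let $e^{-\gamma}$ be the logarithmic capacity of $K(f)$. We use the classical
identities
\begin{gather}
 g_f(z)=\gamma+\int\log|z-w|\,\rd\mu_f(w)
 \quad\text{and}\quad
 g_f\circ f=d\cdot g_f\quad\text{on }\bC\label{eq:green}
\end{gather}
(see \cite[\S4.4 and \S6.5]{Ransford}). Iterating the second one and taking
Laplacians gives $(f^n)^*\mu_f=d^n\mu_f$, that is,
\begin{gather}
 \int\psi\,\rd\mu_f
 =\int\biggl(\frac{1}{d^n}\sum_{f^n(w)=a}\psi(w)\biggr)\rd\mu_f(a)
 \label{eq:balanced}
\end{gather}
for every $n\in\bN$ and every continuous function $\psi$ on $\bC$.

\subsection{A preparatory computation}
Let $H$ be the closure of $\bC[z]$ in the Hilbert space $L^2(\mu_f)$.
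We claim that for every $P\in\bC[z]$,
\begin{gather}
 \lim_{n\to+\infty}P\circ f^n=\int P\,\rd\mu_f\quad\text{weakly in }H,
 \label{eq:mixing}
\end{gather}
the limit being a constant function. This is a special case of Brolin's theorem
that $\mu_f$ is mixing \cite[Theorem 17.1]{Brolin}. We include a direct proof,
by a computation familiar from the theory of orthogonal polynomials on Julia
sets (cf.\ \cite{BGH}).

Let $Q\in\bC[z]$ and $d^n>\deg Q$. By Newton's identities, the power sums of
order $<d^n$ of the roots of $f^n-a$ do not involve the constant term of this
polynomial. Hence $c:=d^{-n}\sum_{f^n(w)=a}Q(w)$ is independent of $a\in\bC$.
Applying \eqref{eq:balanced} to $\psi=Q$ gives $c=\int Q\,\rd\mu_f$, and
applying it to $\psi=(P\circ f^n)\overline{Q}$ then gives
\begin{gather*}
 \int(P\circ f^n)\,\overline{Q}\,\rd\mu_f
 =\int P\,\rd\mu_f\cdot\int\overline{Q}\,\rd\mu_f.
\end{gather*}
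The polynomials $Q$ are dense in $H$, and the sequence $(P\circ f^n)_n$ is
bounded in $H$ because $f(K(f))\subset K(f)$. This proves \eqref{eq:mixing}.

\begin{proof}[Proof of Theorem \ref{th:rigidity}]
Suppose that $\phi(z_0)<g_f(z_0)$ for some $z_0\in\bC$. Since $g_f-\phi$ is
lower semicontinuous, there are $\epsilon,r>0$ such that
$g_f-\phi\ge\epsilon$ on $\{|z-z_0|<r\}$. The function $g_f-\phi\ge0$ is
integrable and has compact support, so as a distribution it can be tested
against any smooth function. For every $Q\in\bC[z]$ we therefore have
\begin{gather}
 \int|Q|^2\,\rd\mu_f
 \ge\int|Q|^2\,\Delta(g_f-\phi)
 =\frac{2}{\pi}\int(g_f-\phi)\,|Q'|^2\,\rd m_2
 \ge2\epsilon r^2|Q'(z_0)|^2.\label{eq:key}
\end{gather}
Here the first inequality holds because $\Delta\phi\ge0$, the equality is an
integration by parts as in the Littlewood--Paley identity, and the last step
uses the sub-mean value inequality for $|Q'|^2$.

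Taking $Q(z)=(z-z_0)P(z)$ in \eqref{eq:key}, and noting that $|z-z_0|$ is
bounded on $K(f)$, we find $C>0$ such that
\begin{gather*}
 |P(z_0)|\le C\,\|P\|_{L^2(\mu_f)}\quad\text{for every }P\in\bC[z].
\end{gather*}
So $P\mapsto P(z_0)$ extends to a bounded linear functional on $H$.
Applying this functional to \eqref{eq:mixing} yields
\begin{gather*}
 \lim_{n\to+\infty}P\bigl(f^n(z_0)\bigr)=\int P\,\rd\mu_f
 \quad\text{for every }P\in\bC[z].
\end{gather*}
The choice $P(w)=w$ shows that $f^n(z_0)$ tends to a point $b\in\bC$, and the
choice $P(w)=(w-b)^k$ then shows that $\int(w-b)^k\,\rd\mu_f(w)=0$ for every
$k\in\bN$. Expanding the logarithm in \eqref{eq:green}, we get
\begin{gather*}
 g_f(z)=\gamma+\log|z-b|
 -\operatorname{Re}\sum_{k=1}^{\infty}\frac{\int(w-b)^k\,\rd\mu_f(w)}{k(z-b)^k}
 =\gamma+\log|z-b|\quad\text{for }|z|\gg1.
\end{gather*}
Now $g_f\circ f=d\cdot g_f$ says that the rational function
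$(f(z)-b)/(z-b)^d$ has constant modulus for $|z|\gg1$. It is therefore
constant, and so $b\in E(f)$. This contradicts $E(f)=\{\infty\}$.
\end{proof}

\section{Proof of Theorem \ref{th:zeros}}\label{sec:zeros}

We prove Theorem \ref{th:zeros} in its potential theoretic form.

\begin{mainth}[{Okuyama \cite[Theorem 3]{Ok23}}]\label{th:potential}
Under the assumptions of Theorem \ref{th:zeros}, for each $m\in\bN$,
\begin{gather}
 \lim_{n\to+\infty}\frac{\log\bigl|(f^n)^{(m)}\bigr|}{d^n-m}=g_f
 \quad\text{in }L^1_{\loc}(\bC,m_2).\label{eq:potential}
\end{gather}
\end{mainth}

Applying $\Delta$ to \eqref{eq:potential} gives \eqref{eq:zeros} in the sense of
distributions on $\bC$. All the measures in \eqref{eq:zeros}, including the
limit, are probability measures on $\bC$, so the convergence also holds weakly
on $\bP^1$. Hence Theorem \ref{th:zeros} follows from Theorem
\ref{th:potential}.

We will use the standard compactness principle
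\cite[Theorem 4.1.9(a)]{Hormander}: {\em a sequence of subharmonic functions on
$\bC$ that is locally uniformly bounded above either tends to $-\infty$ locally
uniformly, or has a subsequence converging in $L^1_{\loc}(\bC,m_2)$ to a
subharmonic function.}

\subsection{Two elementary estimates}
For $n$ so large that $d^n>m$, set
\begin{gather*}
 p_n:=\frac{(f^n)^{(m)}}{m!}\quad\text{and}\quad
 u_n:=\frac{\log|p_n|}{d^n-m}.
\end{gather*}
The subharmonic functions $u_n$ have the following properties.
\begin{itemize}
 \item[(i)] They are locally uniformly bounded above, and
 $\limsup_{n\to+\infty}u_n\le g_f$ pointwise on $\bC$.
 \item[(ii)] There are real numbers $\gamma_n\to\gamma$ such that, for every
 $R>0$, the mean of $u_n$ over the circle $\{|z|=R\}$ is at least
 $\gamma_n+\log R$.
\end{itemize}

To see (i), note that $g_f\ge0$ and that $g_f(z)=\gamma+\log|z|+o(1)$ as
$z\to\infty$. So $\log|z|\le C_0+g_f(z)$ on $\bC$ for some constant $C_0$, and
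hence $\log|f^n|\le C_0+d^ng_f$ by \eqref{eq:green}. For $z\in\bC$ and
$0<r\le1$, Cauchy's estimate gives
\begin{gather}
 u_n(z)\le\frac{C_0+m\log(1/r)+d^n\max_{|w-z|=r}g_f(w)}{d^n-m}.
 \label{eq:cauchy}
\end{gather}
Taking $r=1$ proves the first half of (i). Letting $n\to+\infty$ and then
$r\to0$ proves the second, since $g_f$ is continuous.

To see (ii), let $z\to\infty$ in $g_f(f^n(z))=d^ng_f(z)$. This shows that the
leading coefficient of $f^n$ has modulus $e^{(d^n-1)\gamma}$. The leading
coefficient of $p_n$ is $\binom{d^n}{m}\ge1$ times that of $f^n$. Moreover,
\begin{gather}
 \frac{1}{2\pi}\int_0^{2\pi}\log|Re^{i\theta}-w|\,\rd\theta
 =\log\max\{R,|w|\}\ge\log R\quad\text{for every }w\in\bC.\label{eq:mean}
\end{gather}
Summing \eqref{eq:mean} over the $d^n-m$ zeros $w$ of $p_n$, we obtain (ii) with
$\gamma_n=(d^n-1)\gamma/(d^n-m)$.

\begin{proof}[Proof of Theorem \ref{th:potential}]
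Since $(\log m!)/(d^n-m)\to0$, it suffices to show that $u_n\to g_f$ in
$L^1_{\loc}(\bC,m_2)$. Choose $R_0$ with $K(f)\subset\{|z|<R_0\}$.
By \eqref{eq:green} and \eqref{eq:mean}, the mean of $g_f$ over $\{|z|=R\}$
equals $\gamma+\log R$ for $R\ge R_0$. So (ii) gives
\begin{gather}
 \liminf_{n\to+\infty}\int_{R_0<|z|<R}(u_n-g_f)\,\rd m_2\ge0
 \quad\text{for every }R>R_0.\label{eq:lower}
\end{gather}
In particular, no subsequence of $(u_n)$ tends to $-\infty$ locally uniformly.
By (i) and the compactness principle, every subsequence of $(u_n)$ has a further
subsequence that converges, both in $L^1_{\loc}(\bC,m_2)$ and $m_2$-a.e., to a
subharmonic function $\phi$ on $\bC$.

By (i) we have $\phi\le g_f$ a.e.\ on $\bC$, and then \eqref{eq:lower} forces
$\phi=g_f$ a.e.\ on $\{|z|>R_0\}$. The value of a subharmonic function at a
point is the limit of its means over small disks centered there, so both
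relations hold without exceptional sets. Theorem \ref{th:rigidity} now gives
$\phi=g_f$ on $\bC$. Hence the whole sequence $(u_n)$ tends to $g_f$ in
$L^1_{\loc}(\bC,m_2)$.
\end{proof}

\begin{remark}
Keep the assumption $E(f)=\{\infty\}$. We have shown that any sequence of
subharmonic functions satisfying (i) and (ii) tends to $g_f$ in
$L^1_{\loc}(\bC,m_2)$. This has two further consequences.

(a) Let $a\in\bC$, and let $m_n\ge0$ be integers with $m_n=o(d^n)$. The above
verification of (i) and (ii) applies to $p_n=((f^n)^{(m_n)}-a)/m_n!$, with
$m_n$ in place of $m$ and with $\log(e^{C_0}+|a|)$ in place of $C_0$ in
\eqref{eq:cauchy}. Hence
\begin{gather*}
 \lim_{n\to+\infty}\frac{\bigl((f^n)^{(m_n)}\bigr)^*\delta_a}{d^n-m_n}=\mu_f
 \quad\text{weakly on }\bP^1.
\end{gather*}
For such $f$, this contains the equidistribution theorems of \cite{Brolin} and
\cite{OV} recalled in Section \ref{sec:intro}, neither of which was used above.

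(b) Let $q_n$ be monic polynomials of degrees $N_n\ge1$ that are asymptotically
extremal on $K(f)$, meaning that
$\limsup_{n\to+\infty}\max_{K(f)}|q_n|^{1/N_n}\le e^{-\gamma}$.
Bernstein's lemma \cite[Theorem 5.5.7]{Ransford} states that
$|q_n|\le e^{N_ng_f}\max_{K(f)}|q_n|$ on $\bC$. So the functions
$\gamma+(\log|q_n|)/N_n$ satisfy (i), and they satisfy (ii) by \eqref{eq:mean}.
Hence $q_n^*\delta_0/N_n\to\mu_f$ weakly on $\bP^1$. Saff--Stylianopoulos
\cite{SS} obtained the corresponding conclusion for compact sets satisfying a
geometric condition on the boundary.
\end{remark}

\end{document}
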